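\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\ind}{ind}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cF}{\mathcal{F}}

\title{Counting induced copies in a bounded degree graph\\ with two recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Patel and Regts that the induced copies of an
$m$-vertex graph in an $n$-vertex graph of maximum degree $\Delta$ can be counted in time
$O(c(\Delta)^m n)$. The algorithm fills in one table of integers using two counting
identities. Up to a polynomial factor in $m$ it takes time $n(16\Delta)^m$, which halves
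the exponent of $\Delta$ in their bound.

\medskip\noindent
{\footnotesize Keywords: induced subgraph, exact counting, dynamic programming,
fixed parameter tractability.}
\end{abstract}

\section{Introduction}
A \emph{copy} of a graph $H$ in a graph $G$ is a set $X\subseteq V(G)$ such that the
induced subgraph $G[X]$ is isomorphic to $H$, and $\ind(H,G)$ is the number of copies.
We write $m$ for the order of $H$ and $n$ for the order of $G$.

With $m$ as the parameter, computing $\ind(H,G)$ is $W[1]$-hard already for edgeless
$H$~\cite{DF95}. A bound $\Delta$ on the degrees of $G$ makes the problem tractable:
Curticapean, Dell, Fomin, Goldberg and Lapinskas~\cite[Theorem 13]{CDFGL} solved it in
time $nm^{O(m)}$ for fixed $\Delta$. Patel and Regts~\cite[Theorem 1.1]{PR19} then
obtained the single-exponential running time
\begin{equation}\label{eq:PR}
\tilde O\bigl(n(4\Delta)^{2m}+2^{10m}\bigr),
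\end{equation}
where $\tilde O$ hides a factor polynomial in $m$. They also observed that the
exponential time hypothesis rules out time $2^{o(m)}n^{O(1)}$, even for $\Delta=3$.

The purpose of this paper is to give an elementary proof of their theorem, with a
slightly better bound. As in~\cite{PR19}, the machine is a word-RAM with words of
logarithmic size and random access to the tables it builds, and graphs are given by
adjacency lists.

\begin{theorem}\label{thm:main}
Let $\Delta\geq1$. Given a graph $H$ on $m$ vertices and a graph $G$ on $n$ vertices with
maximum degree at most $\Delta$, one can compute $\ind(H,G)$ deterministically in time
$\tilde O(n(16\Delta)^m)$.
\end{theorem}

\begin{rem}
Since $16\Delta\leq(4\Delta)^2$, Theorem~\ref{thm:main} implies \eqref{eq:PR} for every
$\Delta\geq 1$. Coloured graphs are treated in Section~\ref{sec:conclusion}.
\end{rem}

Let us compare the proof with earlier ones. Patel and Regts realise $\ind(H,G)$ as a
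coefficient of a multivariate graph polynomial. They compute coefficients of its
univariate specialisations by the method of~\cite{PR17}, which passes to inverse power
sums of the roots, applies Newton's identities and uses a characterisation of additive
graph invariants. They then recover $\ind(H,G)$ from a linear system, which is made
invertible by means of the Combinatorial Nullstellensatz. More recently, Bencs and
Regts~\cite{BR25} gave a simpler alternative to~\cite{PR17} for the independence
polynomial and several other partition functions. It computes the Taylor series of the
logarithm through a recursion for ratios of partition functions, and for edgeless $H$ it
is faster than our algorithm. The proof below handles every $H$, and it needs no
polynomials, power series or linear algebra.

Our idea is to count copies that avoid the closed neighbourhood of a \emph{connected}
set $S$. We count all copies and subtract those that touch $S$. When we absorb into $S$
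the components that touch it, we get another connected set and a smaller pattern. So the
recursion never leaves the family of small connected sets of $G$, and there are few of
these.

Several of the ingredients are known. Indexing a table by the connected sets of $G$, and
describing a pattern by the multiplicities of its components, are ideas we take
from~\cite{PR17,PR19}. Subtracting unwanted configurations is an old way to count
disconnected patterns; see~\cite[Section 3.1]{PR22} for small examples. Our first
identity marks a component, just as~\cite{BR25} marks a vertex of an independent set.
Our second is in the spirit of the Kirkwood--Salsburg and Mayer--Montroll equations for
polymer models (see~\cite{GK71,BFP10} for the former). What we add is the observation
that these two identities already form an algorithm with the required running time.

\medskip\noindent
{\bf Organization} Section~\ref{sec:tools} contains the two identities and a routine
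lemma for listing connected sets. In Section~\ref{sec:proof} we use them to prove
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} has some closing remarks.

\section{Counting copies outside a neighbourhood}\label{sec:tools}
We begin with notation. Fix $G$ and call a set $S\subseteq V(G)$ \emph{connected} if it
is nonempty and $G[S]$ is connected. Let $N[S]$ consist of the vertices of $S$ and their
neighbours. For a graph $F$, let $|F|$ be its order and $c(F)$ its number of components.
The graph with no vertices is denoted by $\emptyset$; its only copy is the empty set.

\begin{df}
For a graph $F$ and a set $S\subseteq V(G)$, let
\[
a(F,S):=\ind(F,G-N[S]).
\]
For $T\subseteq V(G)$, let $F\ominus T$ be the graph $F'$ such that $F$ is isomorphic to
the disjoint union of $G[T]$ and $F'$. If $F'$ exists, it is unique up to isomorphism:
its multiset of components is that of $F$ minus that of $G[T]$. If it does not exist, we
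say that $F\ominus T$ is undefined and set $a(F\ominus T,\cdot):=0$.
\end{df}

\subsection{Two counting identities}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:identities}
For every graph $F$,
\begin{equation}\label{eq:one}
c(F)\ind(F,G)=\sum_{S\text{ connected}}a(F\ominus S,\,S).
\end{equation}
For every graph $F$ and every connected set $S$,
\begin{equation}\label{eq:two}
a(F,S)=\ind(F,G)-\sum_{\substack{T\neq\emptyset\\ S\cup T\text{ connected}}}
a(F\ominus T,\,S\cup T).
\end{equation}
(The sets $T$ in \eqref{eq:two} may be disconnected and may intersect $S$.)
\end{lemma}

\begin{proof}
If $Y$ avoids $N[T]$, then $G[T\cup Y]$ is the disjoint union of $G[T]$ and $G[Y]$. In
that case $T\cup Y$ is a copy of $F$ if and only if $F\ominus T$ is defined and $Y$ is a
copy of it. We use this for both identities.

The left side of \eqref{eq:one} counts the pairs $(X,S)$ in which $X$ is a copy of $F$
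and $S$ is the vertex set of a component of $G[X]$. A connected set $S$ forms a component
of $G[X]$ exactly when $X=S\cup Y$ with $Y$ avoiding $N[S]$. So $S$ occurs in
$a(F\ominus S,S)$ pairs.

For \eqref{eq:two}, given $X\subseteq V(G)$, let $U$ be the vertex set of the component
of $G[S\cup X]$ that contains $S$, and put $T(X):=X\cap U$. Then $S\cup T(X)=U$ is
connected and $X\setminus T(X)$ avoids $N[U]$. Conversely, if $S\cup T$ is connected and
$X=T\cup Y$ with $Y$ avoiding $N[S\cup T]$, then $U=S\cup T$ and $T(X)=T$. Hence, for each
$T$ with $S\cup T$ connected, exactly $a(F\ominus T,S\cup T)$ copies $X$ of $F$ have
$T(X)=T$. These numbers sum to $\ind(F,G)$, and the term $T=\emptyset$ is $a(F,S)$.
\end{proof}

\subsection{Listing connected sets}
Let $\cC$ be the family of connected sets of $G$ with at most $m$ vertices. We bound its
size by the standard spanning tree argument (compare~\cite[Lemma 2.1]{BCKL}). The same
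enumeration takes care of isomorphism testing.

\begin{lemma}\label{lem:list}
Suppose $G$ has maximum degree at most $\Delta$, and put $M:=2(4\Delta)^{m-1}$. Then
$|\cC|\leq nM$. In time $\tilde O(nM\Delta)$ we can store $\cC$ in a dictionary with
lookup time $\tilde O(\Delta)$, and label each $S\in\cC$ with an adjacency matrix of
$G[S]$ that depends only on the isomorphism type of $G[S]$.
\end{lemma}

\begin{proof}
A \emph{traversal} is a sequence of $k\leq m$ distinct vertices $v_1,\ldots,v_k$, together
with indices $p_2\leq\cdots\leq p_k$ such that $1\leq p_i<i$ and $v_i$ is adjacent to
$v_{p_i}$ for $2\leq i\leq k$. Its vertex set belongs to $\cC$. Conversely, breadth-first
search in $G[S]$ gives a traversal of any $S\in\cC$, starting from any vertex of $S$.

Given $v_1$ and $k$, there are at most $4^{k-1}$ choices for the indices, as they form a
non-decreasing sequence of length $k-1$ in $\{1,\ldots,k-1\}$. There are then at most
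$\Delta^{k-1}$ choices for $v_2,\ldots,v_k$. Summing over $k$, at most $M$ traversals
start at any given vertex. So every vertex lies in at most $M$ members of $\cC$, and
$|\cC|\leq nM$.

Generate all traversals by adding one vertex at a time. For each, compute the adjacency
matrix of $G[\{v_1,\ldots,v_k\}]$ in the order $v_1,\ldots,v_k$. This takes time
$\tilde O(\Delta)$ per traversal. Store each vertex set $S$, as a sorted list, in a
balanced search tree belonging to its least vertex. Each tree holds at most $M$ sets, so
a lookup or insertion takes time $O(m\log M)=\tilde O(\Delta)$. With $S$ we keep the
lexicographically least matrix given by a traversal of $S$. The traversals of $S$ are
defined in terms of $G[S]$ alone, so this matrix depends only on the isomorphism type of
$G[S]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We may assume that $1\leq m\leq n$ and that $H$ has maximum degree at most $\Delta$, as
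otherwise the answer is immediate. Apply Lemma~\ref{lem:list} to both $G$ and $H$. Two
connected sets, in either graph, now have the same label if and only if they induce
isomorphic graphs.

Let $\cF$ be the set of all unions of components of $H$, up to isomorphism, including
$\emptyset$ and $H$. We represent $F\in\cF$ by the number of its components with each
label. Given $F\in\cF$ and a set $T$ of at most $m$ vertices, we can find $F\ominus T$ (or
see that it is undefined) in time $\tilde O(\Delta)$, by looking up the labels of the
components of $G[T]$ and subtracting. When defined, it is again in $\cF$.

\paragraph{The algorithm.}
We compute $a(F,S)$ for all $F\in\cF$ and $S\in\cC$ with $|F|+|S|\leq m$.
\begin{enumerate}
\item For each $S\in\cC$, make the list $L(S)$ of nonempty sets $T$ with $S\cup T\in\cC$.
To do so, run through all $U\in\cC$ and all $3^{|U|}$ pairs $(S,T)$ with $S\cup T=U$, and
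append $T$ to $L(S)$ whenever $S\in\cC$ and $T\neq\emptyset$.
\item Set $a(\emptyset,S)=1$ for all $S\in\cC$.
\item Take the nonempty $F\in\cF$ in order of increasing $|F|$. First compute $\ind(F,G)$
from \eqref{eq:one}, summing over $S\in\cC$. Then, for each $S\in\cC$ with
$|F|+|S|\leq m$, compute $a(F,S)$ from \eqref{eq:two}, summing over $T\in L(S)$.
\item Output $\ind(H,G)$.
\end{enumerate}

\paragraph{Correctness.}
Consider a term of \eqref{eq:one} or \eqref{eq:two} in Step 3 whose pattern
$F\ominus S$ or $F\ominus T$ is defined; all other terms are zero. This pattern has fewer
vertices than $F$. Moreover, we have respectively
\[
|F\ominus S|+|S|=|F|\leq m
\qquad\text{and}\qquad
|F\ominus T|+|S\cup T|\leq|F|+|S|\leq m.
\]
So the connected set in the term belongs to $\cC$, which means that our sums miss no
nonzero term, and the value of the term has already been computed.

\paragraph{Running time.}
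The lists $L(S)$ have total length at most $3^m|\cC|\leq3^mnM$, and Step 1 takes time
$\tilde O(3^mnM\Delta)$. For each $F$, Step 3 therefore evaluates $O(3^mnM)$ terms. Each
costs $\tilde O(\Delta)$, since all counts and partial sums are at most $mn^m$ and fit in
$O(m)$ words.

It remains to bound $|\cF|$. A member of $\cF$ is determined by its number of components
$K_1$, its number of components $K_2$, and a subset of the at most $m/3$ components of $H$
with three or more vertices. Thus $|\cF|\leq(m+1)^22^{m/3}$. As
$M\Delta\leq(4\Delta)^m$, the total time, including that for Lemma~\ref{lem:list}, is
\[
\tilde O\bigl(|\cF|\cdot3^m\cdot nM\Delta\bigr)
=\tilde O\bigl(n\,(12\cdot2^{1/3}\Delta)^m\bigr).
\]
Since $12\cdot2^{1/3}<16$, the theorem follows.\qed

\section{Concluding remarks}\label{sec:conclusion}
Like the proof in~\cite{PR19}, ours extends to graphs with coloured vertices and edges,
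where isomorphisms must preserve colours. Lemma~\ref{lem:identities} holds as it stands,
and in Lemma~\ref{lem:list} the matrices should also record the colours. The only estimate
that changes is the one for $|\cF|$, which we replace by $2^m$. This gives time
$\tilde O(n(24\Delta)^m)$, which is within \eqref{eq:PR} for $\Delta\geq2$. For $\Delta=1$
connected sets have at most two vertices, so the time is $\tilde O(n2^m)$ and
\eqref{eq:PR} holds again.

Lemma~\ref{lem:identities} is valid for every graph $G$, but the algorithm is fast only
when $G$ has few small connected sets. This fails for stars, so the argument does not
cover planar graphs, about which Patel and Regts asked. That case was settled by
Nederlof~\cite{N20} with different methods.

\end{document}
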